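# Poincaré inequalities and Hodge decomposition on the Cartan group, without Laplacians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baldi and Rosa proved the sharp $L^p$-Poincaré inequalities, including $p=1$, and the $L^p$-Hodge decomposition for the Rumin complex of the Cartan group. We give short proofs of both from one explicit homotopy. The endpoint $p=1$ needs only Cartan's formula, the Leibniz rule, Fubini's theorem and Hölder's inequality. For $p>1$ we also use the classical bounds for singular and fractional integrals. No Rumin Laplacian, Rockland theorem, fundamental solution or Bourgain–Brezis estimate is used.

## 1. Introduction

### Setting

Let $G$ be the Cartan group, the free Carnot group of step 3 with generators $X_1,X_2$. It has dimension 5, dilations $D_t$, and homogeneous dimension $Q=10$. Let $\rho$ be the Carnot–Carathéodory distance and put $|x|=\rho(e,x)$. The closed ball $B(x,t)$ has Haar measure $ct^Q$, and $B_t=B(e,t)$. The symbol $\nabla^m$ denotes the family of all words of length $m$ in $X_1,X_2$.

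Let $E^h$ be the Rumin forms of degree $h$, regarded as vector-valued functions in a left-invariant orthonormal frame. We write $d$ for Rumin's differential $d_c$, $\delta$ for its formal adjoint, and $(\Omega^\bullet,\mathbf d)$ for the de Rham complex. We use two algebraic facts from the construction of the complex ([R, Theorem 1], [BFTT, §2 and Example B.7]).

**(R1)** There are left-invariant differential operators $\Lambda:E^h\to\Omega^h$ and $\pi:\Omega^h\to E^h$, commuting with $D_t^*$, such that
$$\pi\Lambda=I,\qquad \mathbf d\Lambda=\Lambda d,\qquad \pi\mathbf d=d\pi .$$
In Rumin's notation, $\Lambda=\Pi_E$ and $\pi=\Pi_{E_0}\Pi_E$. The Hodge star maps $E^h$ onto $E^{5-h}$, and $\delta=\pm\star d\,\star$.

**(R2)** On $E^h$ we have $D_t^*\alpha=t^{w_h}\alpha\circ D_t$, where $(w_0,\dots,w_5)=(0,1,4,6,9,10)$. Thus $d:E^{h-1}\to E^h$ is homogeneous in $X_1,X_2$ of order $s_h=w_h-w_{h-1}$, and
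$$(s_1,\dots,s_5)=(1,3,2,3,1).$$

If $P$ is $d$ or $\delta$ and has order $s$, the Leibniz rule gives, for scalar $f$,
$$|P(fv)-fPv|\lesssim\sum_{j=1}^s|\nabla^jf|\,|\nabla^{s-j}v|. \tag{1}$$

Let $W^{m,p}$ be the Sobolev space with norm $\sum_{j\le m}\|\nabla^ju\|_p$. As in [BR], $BL^{m,p}$ is the completion of the test forms in the norm $\|\nabla^mu\|_p$. On $BL^{m,p}$, the operators $d$ and $\delta$ are defined by continuity. They take values in $BL^{m-s,p}$ if their order $s$ is at most $m$, and in distributions otherwise.

### The theorems

**Theorem A (Poincaré inequalities).** *Let $1\le h\le4$, $s=s_h$, $1\le p<Q/s$ and $1/q=1/p-s/Q$. For every closed $\alpha\in L^p(E^h)$ there is $\phi\in L^q(E^{h-1})$ with*
$$d\phi=\alpha,\qquad \|\phi\|_q\le C\|\alpha\|_p .$$
*If $p>1$, then also $\|\phi\|_{BL^{s,p}}\le C\|\alpha\|_p$, and $h=5$ is allowed.*

**Theorem B (Hodge decomposition).** *Let $1\le h\le4$, $1<p<\infty$, and let $a,b\ge1$ be integers. Consider the alternating products*
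$$L=d\delta d\cdots\ (a\text{ factors}),\qquad L'=\delta d\delta\cdots\ (b\text{ factors}),$$
*both with values in $E^h$. Every $\alpha\in L^p(E^h)$ can be written as*
$$\alpha=L\phi+L'\zeta,\qquad \|\phi\|_{BL^{as_h,p}}+\|\zeta\|_{BL^{bs_{h+1},p}}\le C\|\alpha\|_p .$$
*Each of $\phi,\zeta$ can be chosen coclosed if the first factor applied to it is $d$, and closed if that factor is $\delta$. The summands are unique, so*
$$L^p(E^h)=L\,(BL^{as_h,p})\oplus L'(BL^{bs_{h+1},p}).$$

These are the main results of Baldi and Rosa [BR]. Theorem A comprises their Theorems 4.8 and 4.14. Their Theorem 4.3 is the case $a=b=1$ of Theorem B. Their Theorem 4.4 is the case $(a,b)=(3,1),(2,3),(3,2),(1,3)$ for $h=1,2,3,4$ respectively. Their Sobolev–Gaffney inequalities follow as well (Corollary 7).

### Previous proofs

The proof in [BR] is the only one I know of these theorems at full strength. It inverts Rumin Laplacians of orders 2, 6 and 12. This requires:

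- their hypoellipticity, obtained from the Rockland condition [DH];
- their fundamental solutions [BFT], including the logarithmic case $12>Q$ [VY];
- a Liouville theorem and degree-by-degree commutation identities.

For $p=1$, [BR] follows the Heisenberg-group argument of Baldi, Franchi and Pansu [BFP]. It needs in addition:

- the div–curl inequalities of Baldi and Tripaldi [BT], which are of Bourgain–Brezis type [BB, CV];
- the vanishing of averages of closed forms [PT];
- a decay theorem for potentials on large shells [BFP].

For $p>1$, Pansu and Rumin [PR] had earlier constructed a global homotopy on every Carnot group, using pseudodifferential calculus and Rockland's criterion.

### What is new

The contribution is the proof, which uses none of the results just listed. It has three steps.

1. Averaging Cartan's formula over right translations gives an explicit homogeneous primitive $K\alpha$ (§2).
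2. A closed form satisfies a cancellation inequality with a free base point. Averaging that point against the measure $|\alpha|\,dx$ gives the endpoint estimate (§3).
3. The same homotopy gives a Weyl lemma. Hence the orthogonal projection onto closed forms is a singular integral, and Theorem B follows (§§4–5).

Sections 2 and 3 are the entire proof of the $L^1$ theorem. All degrees are treated at once.

The ingredients have antecedents. Averaged homotopies go back to de Rham's regularization [dR] and to Iwaniec and Lutoborski [IL]. Euclidean homotopies are transferred to the Rumin complex in [BFP]. Lemma 2 adapts a device of Bousquet and Van Schaftingen [BV], used there and in [VY] for Hardy inequalities. The summation over scales in Lemma 3 is a metric version of estimates of Stolyarov [S] and Long and Zou [LZ, §2] for Maz'ya's $\Phi$-inequalities. I have not found these last two ideas combined elsewhere.

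### Classical estimates, used only for $p>1$

An *operator of type $j$* is a convolution $Tf(x)=\int\kappa(y^{-1}x)f(y)\,dy$, where $\kappa$ is a matrix of distributions, homogeneous of degree $j-Q$ and smooth away from $e$. Let $1<p<\infty$. Like [BR], we use the following results of Folland [F, Propositions 1.9 and 1.11, and §4, in particular Theorem 4.9].

**(F1)** Test functions are dense in $W^{m,p}$, and operators of type 0 are bounded on $W^{m,p}$, for all integers $m\ge0$.

**(F2)** Operators of type $j\in(0,Q/p)$ are bounded from $L^p$ to $L^q$, where $1/q=1/p-j/Q$.

## 2. An explicit homotopy

Fix a smooth $\eta\ge0$, supported in $B_1$, with $\int\eta=1$. The mollifications
$$u_\varepsilon(x)=\int\eta(g)\,u\big((D_\varepsilon g)x\big)\,dg$$
are averages of left translates, so mollification commutes with $d$ and $\delta$. The homotopy comes instead from right translations.

**Lemma 1.** *In each degree $h\ge1$ there are smooth matrix functions $\sigma,k$, supported in $B_1$, such that the operators*
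$$S_t\alpha(x)=t^{-Q}\int\sigma\big(D_{1/t}(y^{-1}x)\big)\alpha(y)\,dy,$$
$$H_t\alpha(x)=t^{s_h-Q}\int k\big(D_{1/t}(y^{-1}x)\big)\alpha(y)\,dy,\qquad K_T=\int_0^TH_t\,\frac{dt}t$$
*satisfy, for all smooth $\alpha$ and all $T>0$,*
$$\alpha=S_T\alpha+dK_T\alpha+K_Td\alpha. \tag{2}$$

*Proof.* Let $R_g(x)=xg$. Let $Z_g$ be the left-invariant vector field whose value at $g$ is $\partial_t|_{t=1}D_tg$. Writing $i_Z$ for the interior product, define
$$S_t=\pi\Big(\int\eta(g)R_{D_tg}^*\,dg\Big)\Lambda,\qquad H_1=-\pi\Big(\int\eta(g)R_g^*\,i_{Z_g}\,dg\Big)\Lambda,\qquad H_t=D_{1/t}^*H_1D_t^* .$$
Since $\partial_t|_{t=1}(xD_tg)=Z_g(xg)$, Cartan's formula gives
$$\partial_t|_{t=1}R^*_{D_tg}=R_g^*(\mathbf d\,i_{Z_g}+i_{Z_g}\mathbf d).$$
By (R1), $-\partial_t|_{t=1}S_t=dH_1+H_1d$. Since $S_{\lambda t}=D_{1/t}^*S_\lambda D_t^*$, it follows that
$$-t\,\partial_tS_t=dH_t+H_td\qquad(t>0). \tag{3}$$

In left-invariant frames, $R_g^*\omega(x)$ and $R_g^*i_{Z_g}\omega(x)$ are obtained by multiplying $\omega(xg)$ by matrices that depend smoothly on $g$ and not on $x$. So the two averages over $g$, at $t=1$, are convolutions with smooth kernels supported in $B_1$. Composition with the left-invariant differential operators $\pi$ and $\Lambda$ only differentiates these kernels. Thus $S_1$ and $H_1$ have the stated form, and (R2) gives the formulas for all $t$.

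For smooth $\alpha$, we have $S_t\alpha\to\pi\Lambda\alpha=\alpha$ locally uniformly as $t\to0$. The kernel of $H_t$ has $L^1$ norm $O(t^{s_h})$. Integrating (3) against $dt/t$ therefore gives (2). ∎

Put $s=s_h$ and $K=K_\infty$. Its kernel $\int_0^\infty t^{s-Q}k(D_{1/t}g)\,dt/t$ is homogeneous of degree $s-Q$. It is smooth away from $e$, because only $t\ge|g|$ contributes and $s<Q$. So $K$ has type $s$.

Let $\alpha\in L^p$ be closed, with $1\le p<Q/s$. The kernels of $S_T$ and $K_T$ are integrable and compactly supported. Applying (2) to $\alpha_\varepsilon$ and letting $\varepsilon\to0$ gives $\alpha=S_T\alpha+dK_T\alpha$. By Hölder's inequality,
$$\|S_t\alpha\|_\infty\lesssim t^{-Q/p}\|\alpha\|_p,\qquad \|H_t\alpha\|_\infty\lesssim t^{s-Q/p}\|\alpha\|_p .$$
Letting $T\to\infty$, we obtain
$$dK\alpha=\alpha\qquad\text{for closed }\alpha\in L^p(E^h),\quad 1\le p<Q/s,\quad 1\le h\le5. \tag{4}$$

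For $p>1$, (4) and (F2) prove the $L^q$ estimate of Theorem A with $\phi=K\alpha$. The $BL^{s,p}$ estimate is the case $m=0$ of Lemma 6 below.

## 3. The endpoint $p=1$

**Lemma 2.** *Let $\alpha\in L^1(E^h)$ be closed, where $h\le4$, and put $r=s_{h+1}$. For every $f\in C_c^\infty(G)$ and every $z\in G$,*
$$\Big|\int f\alpha\Big|\lesssim\sum_{j=1}^r\int\rho(y,z)^j\,|\nabla^jf(y)|\,|\alpha(y)|\,dy .$$

*Proof.* By left invariance, take $z=e$. Let $\beta\in E^h$ be an element of the left-invariant frame. We claim that $\beta=\delta\gamma$, where the coefficients of $\gamma$ are smooth and homogeneous of degree $r$.

Put $n=5-h\ge1$. Since $d$ kills constant forms, $\omega=\Lambda{\star}\beta$ is a closed $n$-form, and $D_t^*\omega=t^{w_n}\omega$. Let $\mathcal E$ be the vector field generating the dilations. Cartan's formula gives $w_n\omega=\mathbf d\,i_{\mathcal E}\omega$. Hence
$$\star\beta=d\gamma',\qquad \gamma'=w_n^{-1}\pi\, i_{\mathcal E}\omega,\qquad D_t^*\gamma'=t^{w_n}\gamma'.$$
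By (R2), the coefficients of $\gamma'$ are homogeneous of degree $s_n=r$. Taking $\gamma=\pm{\star}\gamma'$ proves the claim.

Since $\alpha$ is closed, $\int\langle\alpha,\delta(f\gamma)\rangle=0$. Therefore
$$\int f\langle\alpha,\beta\rangle=\int\langle\alpha,\ f\delta\gamma-\delta(f\gamma)\rangle .$$
Now use (1) and $|\nabla^{r-j}\gamma(y)|\lesssim|y|^j$. ∎

Fix a closed $\alpha\in L^1(E^h)$, with $1\le h\le4$ and $\|\alpha\|_1=1$. Put
$$d\mu=|\alpha|\,dx,\qquad M(y,t)=\mu(B(y,t)),\qquad A(x,t)=t^{Q-s}|H_t\alpha(x)| .$$
The formula for $H_t$ gives
$$A(x,t)\lesssim M(x,t)\le1. \tag{5}$$

**Lemma 3.** *For $1<\theta<2$,*
$$\int_G\int_0^\infty A(x,t)^\theta\,\frac{dt}{t^{Q+1}}\,dx\le C_\theta .$$

*Proof.* *Step 1: cancellation.* For every $z\in G$,
$$A(x,t)\lesssim\int_{B(x,t)}\min\Big\{1,\frac{\rho(y,z)}t\Big\}\,d\mu(y). \tag{6}$$
If $z\notin B(x,2t)$, the minimum equals 1 and (6) is (5). If $z\in B(x,2t)$, apply Lemma 2 to the entries $f$ of $y\mapsto k(D_{1/t}(y^{-1}x))$. They satisfy $|\nabla^jf|\lesssim t^{-j}$ and are supported in $B(x,t)$, where $\rho(y,z)\le3t$. This gives (6).

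*Step 2: averaging the base point.* We may assume $M(x,t)>0$, since otherwise $A(x,t)=0$. Average (6) over $z\in B(x,2t)$ with respect to $\mu$.

Fix $y\in B(x,t)$. Then $B(x,2t)\subset B(y,3t)$, and outside $B(x,2t)$ the function $z\mapsto\min\{1,\rho(y,z)/t\}$ takes its largest value, 1. So enlarging $B(x,2t)$ to $B(y,3t)$ can only increase its average. Hence
$$A(x,t)\lesssim\int_{B(x,t)}\frac1{M(y,3t)}\int_{B(y,3t)}\frac{\rho(y,z)}t\,d\mu(z)\,d\mu(y).$$
By (5), $A(x,t)^{\theta-1}\lesssim M(y,3t)^{\theta-1}$ for each $y\in B(x,t)$. Also $M(y,3t)^{\theta-2}\le M(y,\rho(y,z))^{\theta-2}$ for $z\in B(y,3t)$, because $\theta<2$. Thus
$$A(x,t)^\theta\lesssim\int_{B(x,t)}\int_{B(y,3t)}M\big(y,\rho(y,z)\big)^{\theta-2}\,\frac{\rho(y,z)}t\,d\mu(z)\,d\mu(y).$$

*Step 3: Fubini.* Integrate against $t^{-Q}dx\,dt/t$. For fixed $y\ne z$, the integral over $x\in B(y,t)$ cancels $t^{-Q}$, and
$$\int_{\rho(y,z)/3}^\infty\frac{\rho(y,z)}t\,\frac{dt}t=3 .$$
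So the integral in the lemma is at most a constant times
$$\iint M\big(y,\rho(y,z)\big)^{\theta-2}\,d\mu(z)\,d\mu(y).$$
For fixed $y$, the set $\{z:M(y,\rho(y,z))\le u\}$ is a union of concentric balls of mass at most $u$, so it has mass at most $u$. Since $u\mapsto u^{\theta-2}$ is decreasing, the inner integral is at most $\int_0^1u^{\theta-2}\,du=1/(\theta-1)$. ∎

**Proof of Theorem A for $p=1$.** Here $q=Q/(Q-s)<2$. Choose $1<\theta<q$ and put
$$J(x)=\int_0^\infty A(x,t)^\theta\,\frac{dt}{t^{Q+1}} .$$
Use Hölder's inequality on $(0,T)$ and (5) on $(T,\infty)$:
$$|K\alpha(x)|\le\int_0^\infty A(x,t)\,t^{-Q/q}\,\frac{dt}t\lesssim J(x)^{1/\theta}\,T^{Q/\theta-Q/q}+T^{-Q/q}.$$
Take $T=J(x)^{-1/Q}$, or let $T\to\infty$ if $J(x)=0$. This gives $|K\alpha|^q\lesssim J$ almost everywhere. Lemma 3 yields $\|K\alpha\|_q\lesssim1=\|\alpha\|_1$, and $dK\alpha=\alpha$ by (4). ∎

## 4. The projection onto closed forms

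**Lemma 4.** *A distributional form $u$ of degree $h\ge1$ is smooth on any open set where $du=0$ and $\delta u=0$.*

*Proof.* After a translation, a dilation and multiplication by a cutoff, we may assume that $u$ has compact support and that the equations hold near $B_4$. It suffices to prove smoothness near $e$. Write $(\cdot,\cdot)$ for the $L^2$ pairing. Using Euclidean $C^m$ norms, put
$$N_m(u)=\sup\{|(u,\psi)|:\ \psi\text{ smooth},\ \operatorname{supp}\psi\subset B_4,\ \|\psi\|_{C^m}\le1\}.$$
We first show that for smooth $u$ and every $m$,
$$\|u\|_{L^2(B_1)}\le C_mN_m(u). \tag{7}$$

Put $F(r)=\int_{B_r}|u|^2$. Let $0<t\le\varepsilon\le1$ and $r+3\varepsilon\le4$. The cutoff
$$\chi(x)=\int\eta(g)\,\mathbf 1_{B_{r+\varepsilon}}(xD_\varepsilon g)\,dg$$
takes values in $[0,1]$, equals 1 on $B_r$, is supported in $B_{r+2\varepsilon}$, and satisfies $|\nabla^j\chi|\lesssim\varepsilon^{-j}$. Since $du=0$ on $B_4$, (2) gives $u=S_tu+dK_tu$ on the support of $\chi$. Since $\delta u=0$ on $B_4$, we have $(d(\chi K_tu),u)=0$. Hence
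$$\int\chi|u|^2=(\chi S_tu,u)+\big(\chi\,dK_tu-d(\chi K_tu),\,u\big).$$

The first term is at most $\frac12\int\chi|u|^2+\frac12\int\chi|S_tu|^2$. On the support of $\chi$, the formula for $S_t$ gives $|S_tu|\le C_mt^{-n}N_m(u)$, with $n=Q+3m$.

For the second term, let $1\le j\le s=s_h$. The kernel of $\nabla^{s-j}K_t$ is supported in $B_t$ and has $L^1$ norm $\lesssim\int_0^t\tau^j\,d\tau/\tau\le t^j$. By (1) and Young's inequality, the second term is $\lesssim(t/\varepsilon)F(r+3\varepsilon)$. Therefore
$$F(r)\le C_0\,\frac t\varepsilon\,F(r+3\varepsilon)+C_m\,t^{-2n}N_m(u)^2 .$$

For $i\ge1$ take $\varepsilon=2^{-i}$, $r=r_i=4-6\cdot2^{-i}$ and $t=c\varepsilon$, where $0<c\le1$ and $C_0c\le4^{-n}/2$. Then $r_1=1$ and $r_i+3\varepsilon=r_{i+1}$. The bounded sequence $F_i=4^{-ni}F(r_i)$ satisfies
$$F_i\le\tfrac12F_{i+1}+C'_mN_m(u)^2.$$
Taking the supremum over $i$ proves (7).

Now let $u$ be a distribution. Let $Y$ be any product of right-invariant vector fields, acting on coefficients. It commutes with $d$ and $\delta$, so (7) applies to $Yu_\varepsilon$ for small $\varepsilon$. Since $u$ has finite order, $N_m(Yu_\varepsilon)$ stays bounded as $\varepsilon\to0$ if $m$ is large enough. Thus $Yu\in L^2$ in the interior of $B_1$, for every $Y$. Right-invariant fields span every tangent space, so $u$ is smooth there by the Euclidean Sobolev embedding. ∎

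Let $\Pi$ be the orthogonal projection of $L^2(E^h)$ onto the closed forms, and put $\Pi'=I-\Pi$. The range of $\Pi'$ is orthogonal to $d\psi$ for every test form $\psi$. Hence
$$d\Pi=0,\qquad\delta\Pi'=0. \tag{8}$$

**Proposition 5.** *$\Pi$ and $\Pi'$ have type 0.*

*Proof.* In degree 0 we have $\Pi=0$, so let $h\ge1$. Left translations and the maps $f\mapsto t^{Q/2}f\circ D_t$ are unitary and preserve the space of closed forms. So they commute with $\Pi$. By the Schwartz kernel theorem, $\Pi$ is convolution with a matrix distribution $\kappa$, homogeneous of degree $-Q$.

Let $\beta$ be a constant form and $f_\varepsilon=\varepsilon^{-Q}(\eta\circ D_{1/\varepsilon})\beta$. Then $\Pi f_\varepsilon\to\kappa\beta$ as distributions. By (8), $d\Pi f_\varepsilon=0$, and $\delta\Pi f_\varepsilon=\delta f_\varepsilon$ is supported in $B_\varepsilon$. So $\kappa\beta$ is closed and coclosed away from $e$. By Lemma 4 it is smooth there. ∎

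## 5. The Hodge decomposition

Fix $1<p<\infty$ and write $BL^m=BL^{m,p}$, so that $BL^0=L^p$. By (F1), $W^{m,p}$ is a dense subspace of $BL^m$.

**Lemma 6.** *An operator $T$ of integer type $j$, with $0\le j<Q$, extends to a bounded map $BL^m\to BL^{m+j}$ for every $m\ge0$.*

*Proof.* Let $f$ be a test form. Since $\nabla^jT$ has type 0, (F1) gives $\|\nabla^{m+j}Tf\|_p\lesssim\|f\|_{W^{m,p}}$. Apply this to $f\circ D_t$ and let $t\to\infty$ to obtain
$$\|\nabla^{m+j}Tf\|_p\lesssim\|\nabla^mf\|_p.$$
Moreover, $Tf$ is smooth and $\nabla^iTf=O(|x|^{j-Q-i})$ at infinity. Cutting $Tf$ off at scale $R$ therefore changes $\nabla^{m+j}Tf$ by $O(R^{-m-Q+Q/p})$ in $L^p$. This tends to 0, so $Tf\in BL^{m+j}$. ∎

Since $s_h\le3<Q/2$, (4) applies with $p=2$. Define $K'=\pm\star K\star:E^h\to E^{h+1}$ for $0\le h\le4$. It has type $s_{h+1}$. By (4) and (R1), we can choose the sign so that $\delta K'\alpha=\alpha$ for coclosed $\alpha\in L^2$. Thus, on $L^2$,
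$$\Pi^2=\Pi,\qquad (dK)\Pi=\Pi,\qquad(\delta K')\Pi'=\Pi'. \tag{9}$$

The operators $\Pi$, $dK$ and $\delta K'$ have type 0. By (F2), the $L^2$ extensions of the last two are the distributional compositions in (9). The extensions of a type 0 operator to $L^2$ and to $BL^m$ agree on $L^2\cap W^{m,p}$, and this space contains $\Pi f$ for every test form $f$. By density, (8) and (9) hold on every $BL^m$.

**Proof of Theorem B.** Put
$$U=\Pi'K,\qquad V=\Pi K'.$$
By Lemma 6 and Proposition 5, each maps $BL^m$ boundedly to $BL^{m+s}$, where $s$ is the order of $d$ between the two degrees involved. For $v\in BL^m$, (8) and (9) give
$$\begin{aligned}
v\in\operatorname{ran}\Pi\ &\Longrightarrow\ dUv=v\ \text{ and }\ Uv\in\operatorname{ran}\Pi',\\
v\in\operatorname{ran}\Pi'\ &\Longrightarrow\ \delta Vv=v\ \text{ and }\ Vv\in\operatorname{ran}\Pi .
\end{aligned}$$
So $U$ and $V$ can be applied alternately. Given $\alpha\in L^p(E^h)$, set
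$$\phi=\underbrace{\cdots UVU}_{a\text{ factors}}\,\Pi\alpha,\qquad \zeta=\underbrace{\cdots VUV}_{b\text{ factors}}\,\Pi'\alpha .$$
Then $L\phi=\Pi\alpha$ and $L'\zeta=\Pi'\alpha$, so $\alpha=L\phi+L'\zeta$.

Each factor in $\phi$ acts between degrees $h-1$ and $h$, and gains $s_h$ derivatives. Each factor in $\zeta$ acts between degrees $h$ and $h+1$, and gains $s_{h+1}$. This proves the norm estimate. By (8), the values of $U$ are coclosed and those of $V$ are closed, which gives the stated conditions on $\phi$ and $\zeta$.

For uniqueness, let $\phi,\zeta$ first be test forms. Then $L\phi$ is closed and $L'\zeta$ is orthogonal to all closed $L^2$ forms. So $\Pi L\phi=L\phi$ and $\Pi L'\zeta=0$. By continuity, these identities hold for all $\phi\in BL^{as_h}$ and $\zeta\in BL^{bs_{h+1}}$. The summands of any decomposition are therefore $\Pi\alpha$ and $\Pi'\alpha$. ∎

**Remark.** Since $\Pi'$ is bounded on $L^q$, replacing $K\alpha$ by $\Pi'K\alpha$ makes the primitive in Theorem A coclosed, including when $p=1$.

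**Corollary 7 (Gaffney inequalities).** *In Theorem B, suppose that $as_h=bs_{h+1}=\ell$, and let $L^*,L'^*$ be the formal adjoints. For every test form $\alpha\in E^h$ and every $m\ge0$,*
$$\|\nabla^{m+\ell}\alpha\|_p\lesssim\|\nabla^mL^*\alpha\|_p+\|\nabla^mL'^*\alpha\|_p .$$

*Proof.* Let $f$ be a test form. The operator $Kd$ has type 0, so $f-Kdf$ lies in $L^2$ and in every $W^{m,p}$. It is closed by (4). Hence $\Pi'f=U\,df$, and symmetrically $\Pi f=V\delta f$.

Since $df=\Pi\,df$ and $\delta f=\Pi'\delta f$ are again test forms, we can iterate:
$$\Pi\alpha=\underbrace{VUV\cdots}_{a\text{ factors}}L^*\alpha,\qquad \Pi'\alpha=\underbrace{UVU\cdots}_{b\text{ factors}}L'^*\alpha .$$
Add these and apply Lemma 6. ∎

Together with the standard inequality $\|\alpha\|_{W^{n,p}}\lesssim\|\nabla^n\alpha\|_p+\|\alpha\|_p$, this gives [BR, Theorem 4.16].
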